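\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dA}{\mathbb A}
\newcommand{\dC}{\mathbb C}
\newcommand{\dP}{\mathbb P}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_{\mathrm m}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathscr R}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\p}{\partial}
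\newcommand{\ep}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Rint}{R^{\mathrm{int}}}
\newcommand{\MTM}{\mathrm{MTM}^{\mathrm{int}}}
\newcommand{\XiDR}{\Xi_{\mathrm{DR}}}
\newcommand{\Firr}{F^{\mathrm{irr}}}
\DeclareMathOperator{\IrrMHM}{IrrMHM}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{A short construction of hypergeometric twistor $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14F10, 32C38}
\keywords{Twistor D-modules, hypergeometric D-modules, Fourier-Laplace
transformation, irregular Hodge filtration}

\begin{abstract}
We give a short proof of the theorem of Casta\~no Dom\'inguez, Reichelt and
Sevenheck which presents explicitly the irregular Hodge modules of certain
hypergeometric systems. The proof is an induction on the number of parameters,
based on the Fourier-Laplace transformation in one variable. We also correct
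the normalization of the parameters in the original statement, and compute the
irregular Hodge filtration of the confluent systems concerned.
\end{abstract}

\maketitle

\section{Introduction}

The irregular mixed Hodge modules of Sabbah \cite{Sab18} form a subcategory of
Mochizuki's integrable mixed twistor $\cD$-modules \cite{Moc15}. The
$\cD$-module of such an object may have irregular singularities, and it carries
a canonical filtration, the irregular Hodge filtration. This filtration is read
off from the underlying $\sR$-module, a deformation of the $\cD$-module with a
parameter $z$. Consider the hypergeometric module of type $(n,m)$,
\[
\cH(\alpha;\beta)=\cD_\Gm\Big/\cD_\Gm\Big(\prod_{i=1}^n(t\p_t-\alpha_i)
-t\prod_{j=1}^m(t\p_t-\beta_j)\Big),
\]
with real parameters. If it is irreducible, then it comes from an irregular
Hodge module because it is rigid (\cite[Thm.~0.7]{Sab18}), but this does not
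identify the $\sR$-module. There is a natural cyclic candidate
$\hH(\alpha;\beta)$, obtained by multiplying each linear factor by $z$ (see
Definition~\ref{def:hyp}).

Casta\~no Dom\'inguez and Sevenheck \cite{CDS21} proved that the candidate is
the right one for $m=0$. Their main theorem with Reichelt,
\cite[Thm.~5.7]{CDRS19}, treats the case where the images of the $\alpha_i$ and
of the $\beta_j$ in $\dR/\dZ$ lie on complementary arcs. Its proof passes
through a GKZ-system in $n+m$ variables. It needs the computation of Hodge
filtrations in \cite{RS20}, a polyhedral description of the admissible
parameters, and a comparison of Fourier-Laplace transformations on $\dA^{n+m}$.
Since then, the irregular Hodge numbers of all confluent systems have been found
by Sabbah and Yu \cite{SY19}, and the filtration itself, for rational
parameters, by Qin and Xu \cite{QX25}. Hammer \cite{Ham26} has described a
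family of twistor $\cD$-modules of rank two, with complex parameters and
including the pairing, as Fourier transforms of modules of type $(1,1)$.

In this paper we give a direct proof. We show (Theorem~\ref{thm:main}) that
$\hH(\alpha;\beta)$ underlies a unique irregular Hodge module on $\Gm$, with a
unique irreducible extension to $\dP^1$, whenever
\begin{equation}\label{eq:sep}
0<\alpha_i-\beta_j<1\qquad\text{for all }i,j.
\end{equation}
Parameters on complementary arcs always have representatives modulo $\dZ$ which
satisfy \eqref{eq:sep}, so this covers every $\cD$-module considered in
\cite[Thm.~5.7]{CDRS19}. That theorem, however, takes the representatives in
$[0,1)$, and the $\sR$-module depends on this choice. We prove
(Theorem~\ref{thm:unit}) that, for $n,m\geq1$, \emph{the statement as printed is
true if every $\beta_j$ is smaller than every $\alpha_i$, and false otherwise}.
In the second case all its conclusions hold after some of the parameters have
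been moved by $1$, which does not change the $\cD$-module.
Remark~\ref{rem:example} gives a counterexample of rank one to the printed form.

The idea of the proof is that a module of type $(n,m)$ is, up to a Kummer twist,
the Fourier-Laplace transform of a module of type $(m,n-1)$. Before transforming
the latter we have to extend it across the origin. The inequalities
\eqref{eq:sep} with $i=n$ say that its exponents at the origin lie in $(-1,0)$,
and this makes the twistor extension the obvious cyclic one. The inequalities
with $i<n$ are condition \eqref{eq:sep} for the smaller module, so we can argue
by induction. Apart from Katz's basic results on $\cH(\alpha;\beta)$, we only use
the general properties of twistor $\cD$-modules listed in
Section~\ref{sec:prelim}. We need no GKZ-system, no rigidity theorem, and no
result of \cite{CDRS19,CDS21,RS20}.

For $\cD$-modules, this way of building hypergeometric systems is due to Katz
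\cite[Ch.~5]{Kat90}. Related inductions were used by Fedorov \cite{Fed18} and
Martin \cite{Mar21} to compute Hodge numbers in the regular case, and by Sabbah
to prove \cite[Thm.~0.7]{Sab18}. What we add is that under \eqref{eq:sep} the
cyclic presentation of the $\sR$-module survives every step. As an application,
Section~\ref{sec:filt} gives the irregular Hodge filtration for all types
$(n,m)$ with $n>m$, where \cite{CDRS19} treats $m=1$.

\section{Background on $\sR$-modules and mixed twistor $\cD$-modules}
\label{sec:prelim}

For a complex manifold $Y$, let $\sR$ be the sheaf of rings on $\dC_z\times Y$
generated by the holomorphic functions and by $z$ times the vector fields on
$Y$. For a hypersurface $D\subset Y$, we write $\cM(*D)$ for the ordinary
localization of $\cM$ along $\dC_z\times D$.

An object of the category $\MTM(Y)$ of integrable mixed twistor $\cD$-modules is
a triple $\cT=(\cM',\cM'',C)$ with a weight filtration. Here $\cM'$ and $\cM''$
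are $\sR$-modules with an action of $z^2\p_z$, and $C$ is a pairing between them
over the circle $|z|=1$. The pairing is compatible with $z\p_z$ and is
sesquilinear for the conjugation $g(z)\mapsto\overline{g(-1/\bar z)}$. We put
\[
\For(\cT)=\cM'',\qquad \XiDR(\cT)=\cM''/(z-1)\cM''.
\]
A pure object admits an integrable polarization. This identifies $\cM'$ with
$z^k\cM''$, for an integer $k$ depending only on the weight. Complex mixed Hodge
modules give objects of $\MTM(Y)$, for which $\For$ is the Rees module of the
Hodge filtration. Tensoring with a Hodge structure of type $(0,k)$ shifts the
weight without changing $\For(\cT)$, so uniqueness statements always refer to a
fixed weight.

Let $D=\{x=0\}$ be smooth, and let $V_0\sR$ be the subring generated by the
functions and by $z$ times the vector fields tangent to $D$. A
\emph{$V$-filtration} of an $\sR(*D)$-module is an exhaustive increasing
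filtration $(V_a)_{a\in\dR}$ by coherent $V_0\sR$-modules, right continuous and
with a discrete set of jumps, such that
\begin{itemize}
\item $xV_a=V_{a-1}$,
\item $\Gr^V_a$ has no $\cO_{\dC_z}$-torsion, and $zx\p_x+az$ is nilpotent on it.
\end{itemize}
There is at most one such filtration (\cite[\S\S2.1.2, 3.1.1]{Moc15}, where the
indices are smaller by one). We will use the following general facts.

\begin{enumerate}
\item[(A)] (\cite[Ch.~7, 11]{Moc15}) The categories $\MTM$ have external
products, exponential twists and projective direct images. The module
$\For(\cT_1\boxtimes\cT_2)$ is the external product of the $\For(\cT_i)$ over
$\cO_{\dC_z}$. Put $\cM=\For(\cT)$. If $\varphi$ is meromorphic with poles in a
hypersurface $D$, then
\[
\For(\cT^{\varphi/z}\otimes\cT)(*D)=\cM(*D)\cdot\exp(\varphi/z).
\]
If $q\colon\dP^1_x\times Y\to Y$ is the projection, then
\[
\For(q^0_\dag\cT)=\mathbf R^1q_*\big[\cM\longrightarrow
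z^{-1}\Omega^1_{\dP^1_x}\otimes\cM\big],
\]
where the complex is in degrees $0,1$ and has differential
$v\mapsto\frac{dx}z\otimes z\p_xv$.

\item[(B)] (\cite[Ch.~3, \S11.2]{Moc15}, \cite[\S7.3]{Sab05}) If $D$ is smooth,
then $\For(\cT)(*D)$ has a $V$-filtration. There are functorial morphisms
$\cT[!D]\to\cT\to\cT[*D]$ in $\MTM(Y)$, which $\XiDR$ sends to the corresponding
morphisms of $\cD$-modules. The module $\For(\cT[*D])$ is the $\sR$-submodule of
$\For(\cT)(*D)$ generated by $V_1$.

\item[(C)] (\cite[Thm.~0.2, Cor.~0.5]{Sab18}) The category $\IrrMHM(Y)$ is, up
to equivalence, a full abelian subcategory of $\MTM(Y)$. It contains the objects
\emph{of exponential-Hodge origin}, by which we mean those obtained from complex
mixed Hodge modules by finitely many of the operations in (A) and (B).

\item[(D)] The functor $\XiDR$ is exact and faithful
(\cite[Rem.~7.2.9]{Moc15}). Suppose that $Y$ is projective and that $\XiDR(\cT)$
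is irreducible with support $Y$. Then $\cT$ is pure, and $\cM'$, $\cM''$ embed
in their localizations along any hypersurface. Moreover, $\cT$ is determined by
its weight and by $\XiDR(\cT)$, up to an isomorphism of triples which need not
commute with $z^2\p_z$ (\cite[Thm.~1.4.4]{Moc11}, cf.\
\cite[Rem.~0.6(4)]{Sab18}).
\end{enumerate}

Our computations will be algebraic. Let $X$ be $\dA^1$, $\Gm$ or
$\dA^1\times\Gm$, let $Y$ be its completion $\dP^1$ or $\dP^1\times\dP^1$, and
put $D=Y\setminus X$. Let $R_X$ be the ring generated by $\cO(X)[z]$ and by $z$
times the algebraic vector fields, and let $\Rint_X=R_X\langle z^2\p_z\rangle$.
An $\Rint_X$-module $M$ defines by direct image a quasi-coherent sheaf on
$\dA^1_z\times Y$. Its analytification is an $\sR(*D)$-module, denoted by
$M^\an$.

\begin{definition}
We say that $M$ \emph{underlies} $\cT\in\MTM(Y)$ if $\For(\cT)(*D)\cong M^\an$,
compatibly with $z^2\p_z$. We say that $M$ is \emph{of exponential-Hodge origin}
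if it underlies an object of that kind.
\end{definition}

As usual in the algebraic setting, $\IrrMHM(X)$ consists of the objects
$\cT\in\IrrMHM(Y)$ with $\cT=\cT[*D]$. An \emph{extension} of such a $\cT$ to
$Y$ is an object $\cT'$ with $\cT'[*D]\cong\cT$. It is called \emph{irreducible}
if $\XiDR(\cT')$ is irreducible. Throughout, $S=\{0,\infty\}\subset\dP^1$.

\section{Fourier transformation on the affine line}

Fix $c\in\dR$ and $\sigma=\pm1$. Let $x$ and $t$ be the coordinates on $\dA^1$
and $\Gm$, and put $s_x=zx\p_x$ and $s_t=zt\p_t$. For an $\Rint_{\dA^1}$-module
$M$, consider the $\Rint_{\dA^1\times\Gm}$-module
\[
L=M[t^{\pm1}]\cdot E,\qquad E=t^c\exp(\sigma xt/z),
\]
where $E$ is a formal symbol and the operators act by the Leibniz rule.

\begin{definition}
The $\Rint_\Gm$-module $\FL_{c,\sigma}(M)$ is the cokernel of the map
$L\to\frac{dx}z\otimes L$ given by $\ell\mapsto\frac{dx}z\otimes z\p_x\ell$. For
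$v\in M$, we write $[v]$ for the class of $\frac{dx}z\otimes vE$.
\end{definition}

The definition gives
\[
[z\p_xv]=-\sigma t[v],\qquad s_t[v]=cz[v]+\sigma t[xv],\qquad
z^2\p_z[v]=[z^2\p_zv]-\sigma t[xv]-z[v].
\]
Since $s_x=z\p_xx-z$, it follows that
\begin{equation}\label{eq:rules}
\begin{gathered}
t[xv]=\sigma(s_t-cz)[v],\qquad [s_xv]=-\big(s_t-(c-1)z\big)[v],\\
z^2\p_z[v]=[(z^2\p_z+s_x)v].
\end{gathered}
\end{equation}
If we forget $z^2\p_z$, then $\FL_{c,\sigma}$ is a right exact functor from
$R_{\dA^1}$-modules to $R_\Gm$-modules. It sends $R_{\dA^1}$ to the free module
on $[1]$, because the classes $[x^k]=\sigma^k(z\p_t-cz/t)^k[1]$, for $k\geq0$,
form a basis of $\FL_{c,\sigma}(R_{\dA^1})$ over $\dC[z,t^{\pm1}]$.

The next result is a one-variable analogue of \cite[Prop.~3.5]{CDRS19}. The
reason behind it, that differentiating the kernel in $t$ produces all poles at
$x=\infty$, is already used in \cite[Appendix]{Sab05} and
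\cite[Lem.~3.1]{CDRS19}.

\begin{proposition}\label{prop:FL}
If $M$ is of exponential-Hodge origin, then so is $\FL_{c,\sigma}(M)$.
\end{proposition}

\begin{proof}
Let $M$ underlie $\cT$, of exponential-Hodge origin. Since $c$ is real, the
connection $\cO_\Gm t^c$ is unitary, so $\dC[z,t^{\pm1}]t^c$ underlies a complex
Hodge module $\cK$ on $\dP^1_t$. On $\dP^1_x\times\dP^1_t$ put
$D=\{x=\infty\}$, $\Sigma=\{t\in S\}$ and
\[
\cT_1=\big(\cT^{\sigma xt/z}\otimes(\cT\boxtimes\cK)\big)[*D],\qquad
\cN=\For(\cT_1)(*\Sigma).
\]
By (A) and (B) we have $\cN\subset\cN(*D)=L^\an$.

We claim that $\cN=L^\an$. Let $v\in M$. Near any point of $\dC_z\times D$ we
have $x^{-k}vE\in\cN$ for some $k\geq0$. The operator $\sigma(z\p_t-cz/t)$
preserves $\cN$ and sends $x^{-j}vE$ to $x^{1-j}vE$. Applying it $k$ times gives
$vE\in\cN$. The sections $vE$ generate $L^\an$ over $\cO(*\Sigma)$, which proves
the claim.

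The projection $q$ to $\dP^1_t$ is proper, so its higher direct images commute
with filtered inductive limits, in particular with localization along $S$. By
(A) and the claim,
\[
\For(q^0_\dag\cT_1)(*S)=\mathbf R^1q_*\big[L^\an\longrightarrow
z^{-1}\Omega^1_{\dP^1_x}\otimes L^\an\big].
\]
Relative GAGA (\cite[Exp.~XII, Thm.~4.2]{SGA1}) extends to quasi-coherent
sheaves by passing to the limit, so the right-hand side can be computed
algebraically. Both algebraic terms are direct images from the affine variety
$\dA^1_z\times\dA^1\times\Gm$, hence are $q_*$-acyclic. The result is therefore
$\FL_{c,\sigma}(M)^\an$. Thus $\FL_{c,\sigma}(M)$ underlies $q^0_\dag\cT_1$,
which is of exponential-Hodge origin.
\end{proof}

\section{Hypergeometric systems and irregular Hodge modules}

We write $s=s_t$, so that $st=t(s+z)$.

\begin{definition}\label{def:hyp}
Let $n,m\geq0$, $\alpha\in\dR^n$ and $\beta\in\dR^m$. Put $\mu=n-m$ and
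$\ep=\sum_j\beta_j-\sum_i\alpha_i+n+m-1$, and consider the operators
\[
P=z^2\p_z+\mu s+\ep z,\qquad
H=\prod_{i=1}^n(s-z\alpha_i)-t\prod_{j=1}^m(s-z\beta_j).
\]
We define
\[
\hH(\alpha;\beta)=\Rint_\Gm/(P,H),\qquad
\hH_{\dA^1}(\alpha;\beta)=\Rint_{\dA^1}/(P,H),
\]
where $(P,H)$ is the left ideal generated by $P$ and $H$. The class of $1$ is
denoted by $e$.
\end{definition}

We have $[P,H]=nzH$. Hence, after eliminating $z^2\p_z$ by means of $P$, these
two modules are $R_X/R_XH$ for $X=\Gm$ and $X=\dA^1$. In particular, the fibre
of $\hH(\alpha;\beta)$ at $z=1$ is $\cH(\alpha;\beta)$, and its fibre at any
$z_0\neq0$ is the pull-back of $\cH(\alpha;\beta)$ by a homothety. If no
difference $\alpha_i-\beta_j$ is an integer, then $\cH(\alpha;\beta)$ is
irreducible and depends only on the parameters modulo $\dZ$
(\cite[Prop.~3.2, Cor.~3.2.1]{Kat90}).

The induction step consists of the following two lemmas.

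\begin{lemma}\label{lem:ext}
Suppose that $-1<\alpha_i<0$ for all $i$. If $\hH(\alpha;\beta)$ underlies
$\cT$, then $\hH_{\dA^1}(\alpha;\beta)$ underlies $\cT[*0]$.
\end{lemma}

\begin{proof}
Let $B$ be either $V_0R=\dC[z,t]\langle s\rangle$ or $R_{\dA^1}$. Right
multiplication by $H$ is injective on $B/tB$. Indeed, in the first case it is
multiplication by $\prod_i(s-z\alpha_i)$ on $\dC[z,s]$. In the second case
$B/tB$ has the $\dC[z]$-basis $(z\p_t)^k$, $k\geq0$, and
\[
(z\p_t)^kH\equiv z^n\prod_i(k-\alpha_i)\cdot(z\p_t)^k+\text{terms of lower
order},
\]
with non-zero leading coefficient. So an equation $tQ=Q'H$ in $B$ forces
$Q'\in tB$, and then $Q\in BH$. This means that $B/BH$ has no $t$-torsion, so it
embeds in its localization $\hH(\alpha;\beta)$. Putting
$U=V_0R\cdot e\subset\hH(\alpha;\beta)$, we obtain
\[
R_{\dA^1}\cdot U=\hH_{\dA^1}(\alpha;\beta),\qquad
U/tU=\dC[z,s]\Big/\Big(\prod_i(s-z\alpha_i)\Big).
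\]
For $0\leq a\leq1$ define
\[
V_a=tU+V_0R\cdot\prod_{i\,:\,-\alpha_i>a}(s-z\alpha_i)\,e.
\]
The hypothesis gives $V_1=U$ and $V_0=tU$, so the rule $V_{a+k}=t^{-k}V_a$
extends this to an exhaustive filtration of $\hH(\alpha;\beta)$ by finitely
generated $V_0R$-modules. For $0<a\leq1$ we have
$\Gr^V_a\cong\dC[z,s]/(s+az)^r$, where $r$ is the number of $i$ with
$\alpha_i=-a$. This is free over $\dC[z]$, and $s+az$ is nilpotent on it. After
analytification, $V_\bullet$ is therefore the $V$-filtration along $t=0$. As
$V_1=U$, the lemma follows from (B).
\end{proof}

\begin{lemma}\label{lem:step}
Let $n\geq1$. Put $c=\alpha_n$, $\sigma=(-1)^{n+m+1}$ and
\[
a_j=c-1-\beta_j\quad(1\leq j\leq m),\qquad
b_i=c-1-\alpha_i\quad(1\leq i\leq n-1).
\]
Then $\FL_{c,\sigma}\big(\hH_{\dA^1}(a;b)\big)\cong\hH(\alpha;\beta)$.
\end{lemma}

\begin{proof}
The pair $(a;b)$ has type $(m,n-1)$, and its operators in the variable $x$ are
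\begin{align*}
H'&=\prod_{j=1}^m(s_x-za_j)-x\prod_{i=1}^{n-1}(s_x-zb_i),\\
P'&=z^2\p_z+(1-\mu)s_x+\big(\ep+\mu(c-1)\big)z.
\end{align*}
By \eqref{eq:rules} we have
\begin{gather*}
[(s_x-za_j)v]=-(s-z\beta_j)[v],\qquad [(s_x-zb_i)v]=-(s-z\alpha_i)[v],\\
t[xv]=\sigma(s-z\alpha_n)[v].
\end{gather*}
Hence $t[H'v]=(-1)^{m+1}H[v]$. By right exactness, the transform of
$R_{\dA^1}/R_{\dA^1}H'$ is $R_\Gm/R_\Gm H$, with generator $[e]$. The formulas
\eqref{eq:rules} also give $[P'v]=P[v]$, so that $P[e]=0$.
\end{proof}

\begin{proposition}\label{prop:origin}
If \eqref{eq:sep} holds, then $\hH(\alpha;\beta)$ is of exponential-Hodge
origin.
\end{proposition}

\begin{proof}
We use induction on $n+m$. For $n=m=0$ the module is
$\Rint_\Gm/(z^2\p_z-z,1-t)$. This is the Rees module of the Hodge module of rank
one supported at $t=1$, with generator in $F_1$.

Let $n+m>0$. If $n=0$, the automorphism $t\mapsto(-1)^m/t$ of $\dP^1$ exchanges
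$\hH(\emptyset;\beta)$ and $\hH(-\beta;\emptyset)$. So we may assume $n\geq1$
and take $(a;b)$ as in Lemma~\ref{lem:step}. Then
\[
a_j-b_i=\alpha_i-\beta_j\in(0,1),\qquad a_j=\alpha_n-\beta_j-1\in(-1,0).
\]
By the first relation and the induction hypothesis, $\hH(a;b)$ is of
exponential-Hodge origin. By the second relation and Lemma~\ref{lem:ext}, so is
$\hH_{\dA^1}(a;b)$. By Proposition~\ref{prop:FL} and Lemma~\ref{lem:step}, so is
$\hH(\alpha;\beta)$.
\end{proof}

This settles the existence. For the extension and the uniqueness, let
$\cT_{\min}$ denote the image of $\cT[!S]\to\cT[*S]$, for $\cT\in\MTM(\dP^1)$.

\begin{lemma}\label{lem:Schur}
Suppose that $(n,m)\neq(0,0)$, that no $\alpha_i-\beta_j$ is an integer, and
that $\hH=\hH(\alpha;\beta)$ underlies $\cT\in\MTM(\dP^1)$. Then $\cT_{\min}$ is
an irreducible extension of $\cT[*S]$, and every $\sR$-linear endomorphism of
$\hH^\an$ is multiplication by an entire function of $z$.
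\end{lemma}

\begin{proof}
By (B) and (D), $\XiDR(\cT_{\min})$ is the minimal extension of
$\cH(\alpha;\beta)$, which is irreducible. The morphism
$\cT_{\min}[*S]\to\cT[*S]$ is an isomorphism because its image under $\XiDR$ is
one.

By (D) again, $\hH^\an$ embeds in its localization at $t=1$, which is free of
finite rank over $\cO(*\{0,1,\infty\})$. Consider the matrix of an endomorphism.
For fixed $z=z_0\neq0$ its entries are meromorphic on $\dP^1$, hence rational.
It then defines an endomorphism of an irreducible algebraic connection, so it is
a constant scalar matrix. By continuity this also holds for $z=0$. The matrix is
thus $f(z)\cdot\mathrm{Id}$ with $f$ entire.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(n,m)\neq(0,0)$, and let $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_m$
be real numbers with $0<\alpha_i-\beta_j<1$ for all $i,j$. Then
$\hH(\alpha;\beta)$ underlies an object of $\IrrMHM(\Gm)$ with associated
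$\cD$-module $\cH(\alpha;\beta)$. For each weight, this object is unique up to
isomorphism, and it has a unique irreducible extension to an object of
$\IrrMHM(\dP^1)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:origin}, $\hH=\hH(\alpha;\beta)$ underlies an object
$\cT$ of exponential-Hodge origin. By (C), the objects $\cT[!S]$, $\cT[*S]$ and
$\cT_{\min}$ belong to $\IrrMHM(\dP^1)$. So $\cT[*S]$ is the required object on
$\Gm$, and $\cT_{\min}$ is an irreducible extension of it.

By Lemma~\ref{lem:Schur}, both uniqueness statements follow once we show that
two irreducible objects $\cT_i=(\cM'_i,\cM''_i,C_i)$ of the same weight are
isomorphic if $\hH$ underlies both. Their $\cD$-modules are the minimal
extension of $\cH(\alpha;\beta)$, so (D) gives an isomorphism of triples
$(\phi',\phi'')$. We have to check that it commutes with $z^2\p_z$.

Identify both $\cM''_i(*S)$ with $\hH^\an$ and, by means of polarizations, both
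$\cM'_i(*S)$ with $z^k\hH^\an$. By Lemma~\ref{lem:Schur}, $\phi'$ and $\phi''$
become nowhere vanishing entire functions $f$ and $g$, and
\[
f(z)\,C_1=\overline{g(-1/\bar z)}\,C_2\qquad\text{over }\{|z|=1\}\times\Gm.
\]
Both pairings are non-zero and compatible with $z\p_z$. Hence
$f(z)/\overline{g(-1/\bar z)}$ is constant on the circle, and so on $\dC^*$. By
Liouville's theorem $f$ and $g$ are constant. Since the four modules embed in
their localizations, $\phi'$ and $\phi''$ commute with $z^2\p_z$.
\end{proof}

We now turn to parameters normalized as in \cite[Thm.~5.7]{CDRS19}. If $nm=0$,
condition \eqref{eq:sep} is empty and Theorem~\ref{thm:main} applies directly.

\begin{theorem}\label{thm:unit}
Let $n,m\geq1$, and let $\alpha_1\leq\dots\leq\alpha_n$ and
$\beta_1\leq\dots\leq\beta_m$ lie in $[0,1)$. Assume that they lie on
complementary arcs, that is,
\begin{enumerate}
\item[(i)] no $\alpha_i$ belongs to $[\beta_1,\beta_m]$, or
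\item[(ii)] no $\beta_j$ belongs to $[\alpha_1,\alpha_n]$.
\end{enumerate}
Define $(\tilde\alpha;\tilde\beta)$ by adding $1$ to each $\alpha_i<\beta_1$ if
\textup{(i)} holds, and otherwise by subtracting $1$ from each
$\beta_j>\alpha_n$.
\begin{enumerate}
\item All conclusions of Theorem~\ref{thm:main} hold for
$\hH(\tilde\alpha;\tilde\beta)$, and its associated $\cD$-module is isomorphic
to $\cH(\alpha;\beta)$.
\item If $\beta_m<\alpha_1$, then $(\tilde\alpha;\tilde\beta)=(\alpha;\beta)$.
Otherwise $\hH(\alpha;\beta)$ underlies no object of $\MTM(\dP^1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case all $\tilde\alpha_i$ lie in $(\beta_m,\beta_1+1)$. In the
second all $\tilde\beta_j$ lie in $(\alpha_n-1,\alpha_1)$. So
$(\tilde\alpha;\tilde\beta)$ satisfies \eqref{eq:sep} and is congruent to
$(\alpha;\beta)$ modulo $\dZ$, which proves (1).

The number $k$ of parameters that have been moved is zero exactly when
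$\beta_m<\alpha_1$. Assume $k\geq1$. Let $H^+$ and $H^-$ be obtained from $H$ by
the single substitution $\alpha_i\mapsto\alpha_i+1$ and
$\beta_j\mapsto\beta_j-1$, respectively. Then
\[
H^+\cdot(s-z\alpha_i)=(s-z\alpha_i-z)\cdot H,\qquad
H^-\cdot(s-z\beta_j)=(s-z\beta_j)\cdot H.
\]
So right multiplication by a product of $k$ such linear factors defines an
$R_\Gm$-linear map
$\kappa\colon\hH(\tilde\alpha;\tilde\beta)\to\hH(\alpha;\beta)$. Modulo $z$, its
image is the ideal generated by $s^k$ in
\[
\hH(\alpha;\beta)/z\hH(\alpha;\beta)=\dC[t^{\pm1},s]/(s^n-ts^m).
\]
This ideal is non-zero because $s^n-ts^m$ does not divide $s^k$. It is proper
because $n,m,k\geq1$.

Suppose that $\hH(\alpha;\beta)$ underlies an object of $\MTM(\dP^1)$. After
adjusting the weight, we can apply (D) to the two irreducible extensions given
by Lemma~\ref{lem:Schur}. We get an $\sR$-linear isomorphism
$\hH(\alpha;\beta)^\an\cong\hH(\tilde\alpha;\tilde\beta)^\an$. By the same
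lemma, its composition with $\kappa$ is multiplication by an entire function of
$z$. Then $\kappa$ is either zero or surjective modulo $z$, a contradiction.
\end{proof}

\begin{remark}\label{rem:example}
The failure in (2) can be seen directly for $(\alpha;\beta)=(0;\frac12)$. With
$y=1-t$, the relation $He=0$ reads $(zy\p_y-z/2)e=0$. Thus $\hH(0;\frac12)$ is
generated by $y^{1/2}$, and near $y=0$ it is spanned over $\cO$ by the
$z^ky^{1/2-k}$, $k\geq0$. It contains $zy^{-1/2}$ but not $y^{-1/2}$. Strict
specializability along $y=0$, which holds for all twistor $\cD$-modules,
requires $V_{-1/2}=yV_{1/2}$, and this fails for $y^{1/2}\in V_{-1/2}$. The
correct module $\hH(1;\frac12)$ is generated by $y^{-1/2}$.

In \cite{CDRS19} the discrepancy comes from Remark~5.5, where the parameter of
the GKZ-system is translated by an integer vector. This preserves the
$\cD$-module but in general not its order filtration. Before the translation,
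the admissible region found there is given by $\alpha_1=0$ and
$0\leq\alpha_i-\beta_j<1$, in agreement with \eqref{eq:sep}.
\end{remark}

\section{Application to the irregular Hodge filtration}\label{sec:filt}

We recall the definition of the filtration (\cite[Def.~2.22]{Sab18}, see also
\cite[\S1.3]{Moc21}). Let $\cT$ be an irregular mixed Hodge module. One pulls
back $\For(\cT)$ by $(z,\tau)\mapsto z/\tau$ and takes the meromorphic extension
with a regular singularity along $\tau=0$. If $V_\bullet$ is its $V$-filtration
along $\tau=0$, then $V_a/(\tau-z)V_a$ is the Rees module
$\bigoplus_{j\in\dZ}\Firr_{a+j}\XiDR(\cT)\,z^j$. The following computation uses
the method of \cite[\S4]{CDS21}.

\begin{theorem}\label{thm:filt}
Let $n>m$. Assume \eqref{eq:sep} and
$\alpha_1\leq\dots\leq\alpha_n<\alpha_1+1$, the last inequality being automatic
if $m\geq1$. For $k=1,\ldots,n$ put
\[
\rho(k)=k-1-(n-m)\alpha_k-\ep,\qquad Q_k=\prod_{i<k}(t\p_t-\alpha_i).
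\]
Then the irregular Hodge filtration of the object of Theorem~\ref{thm:main} is
\[
\Firr_a\cH(\alpha;\beta)=\bigoplus_{k\,:\,\rho(k)\leq a}\cO_\Gm\,Q_k
\qquad(a\in\dR).
\]
\end{theorem}

\begin{proof}
Put $e_k=\prod_{i<k}(s-z\alpha_i)\,e$ for $k=1,\ldots,n+1$. Then
$e_1,\ldots,e_n$ is a basis of $\hH(\alpha;\beta)$ over $\dC[z,t^{\pm1}]$. For
$k\leq n$ and suitable constants $c_l$, the relations $Pe=He=0$ give
\[
se_k=z\alpha_ke_k+e_{k+1},\qquad z^2\p_ze_k=z\rho(k)e_k-\mu e_{k+1},\qquad
e_{n+1}=t\sum_{l=1}^{m+1}c_lz^{m+1-l}e_l.
\]
The algebraic pull-back by $(z,\tau)\mapsto z/\tau$ has the basis
$\tau^\nu e_k$ ($\nu\in\dZ$, $k\leq n$) over $\dC[z,t^{\pm1}]$, and there
\begin{align*}
(zt\p_t-z\alpha_k)\,\tau^\nu e_k&=\tau^{\nu+1}e_{k+1},\\
\big(z\tau\p_\tau+(\rho(k)-\nu)z\big)\,\tau^\nu e_k&=\mu\,\tau^{\nu+1}e_{k+1},\\
\tau^{\nu+1}e_{n+1}&=t\sum_{l=1}^{m+1}c_lz^{m+1-l}\,\tau^{\nu+l-m}e_l.
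\end{align*}
Give $\tau^\nu e_k$ the degree $\rho(k)-\nu$, and let $V_a$ be the span of the
basis elements of degree at most $a$. For $k<n$, passing from $\tau^\nu e_k$ to
$\tau^{\nu+1}e_{k+1}$ lowers the degree by $\mu(\alpha_{k+1}-\alpha_k)\geq0$.
Passing from $\tau^\nu e_n$ to $\tau^{\nu+l-m}e_l$ lowers it by
$\mu(1+\alpha_l-\alpha_n)>0$. Hence $V_a$ is stable under $zt\p_t$ and
$z\tau\p_\tau$, and $z\tau\p_\tau+az$ is nilpotent on the free
$\dC[z,t^{\pm1}]$-module $\Gr^V_a$. Moreover,
\[
V_a=\bigoplus_{k=1}^n\dC[z,t^{\pm1},\tau]\cdot\tau^{\lceil\rho(k)-a\rceil}e_k.
\]
These are logarithmic lattices, so the algebraic pull-back is the regular
extension along $\tau=0$, and $V_\bullet$ is its $V$-filtration. Setting
$\tau=z$ turns $e_k$ into $Q_k$. So $\Firr_{a+j}$ is spanned by the $Q_k$ with
$\lceil\rho(k)-a\rceil\leq j$, that is, with $\rho(k)\leq a+j$.
\end{proof}

\begin{remark}
For $m=1$ and $\beta_1<\alpha_1$ this is \cite[Thm.~5.9]{CDRS19}. Up to
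constants, the basis used there differs from ours only in that a multiple of
$tQ_1$ is added to $Q_n$, which does not affect the filtration since
$\rho(1)<\rho(n)$. For other parameters in $[0,1)$ one first passes to
$(\tilde\alpha;\tilde\beta)$. For example, $(0,\frac13;\frac16)$ is replaced by
$(\frac13,1;\frac16)$, and the two jumps differ by $\frac13$. This agrees with
the formula of \cite{SY19}, whereas the unshifted parameters would give
$\frac23$.
\end{remark}

\end{document}
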